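\documentclass[aps,preprint,titlepage]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\GB}{\mathcal{G}\mathfrak{B}}
\newcommand{\GL}{\mathcal{G}\mathfrak{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}
\title{Modified Newtonian dynamics without a free function from constrained non-relativistic ChSAS gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gauge theories of non-relativistic algebras have been related to modified Newtonian dynamics (MOND) through an ansatz that already contains the interpolating function. We construct four-dimensional actions for the generalized Galilean algebras $\GB_n$ and $\GL_n$ in which the MOND equation follows from the complete set of field equations. The Lagrangians consist of a Chern--Simons--Antoniadis--Savvidy form and non-derivative wedge products with constant coefficients. For $n=5$ the Newtonian and deep-MOND limits fix the interpolating function up to one number, and the simplest case is $\mu(x)=1-(\sqrt{1+x^2/16}-x/4)^4$. The acceleration scale enters only through cosmological terms for a second vierbein. When $n$ is arbitrary, an interpolating function that is analytic for $x>0$ can be obtained if and only if $\int_0^x s\mu(s)\,\dd s$ is algebraic.
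\end{abstract}
\maketitle

\section{Introduction}

In Ref.~\cite{rs}, Rubio and Salgado argued that: $(i)$ the Chern--Simons--Antoniadis--Savvidy (ChSAS) actions \cite{sav,munoz} for the generalized Galilean algebras $\GB_4$ and $\GL_4$ of Ref.~\cite{grss} modify the Poisson equation; $(ii)$ in particular cases the result is the Bekenstein--Milgrom equation of MOND \cite{milgrom,bm},
\begin{equation}
\vec\nabla\cdot\left[\mu(x)\vec\nabla\phi\right]=4\pi G\rho,\qquad x=\frac{|\vec\nabla\phi|}{a_0}.\label{mond}
\end{equation}
MOND requires the interpolating function to satisfy
\begin{equation}
\lim_{x\to0}\mu(x)/x=1,\qquad\lim_{x\to\infty}\mu(x)=1.\label{limits}
\end{equation}
Step $(ii)$ consists in setting a gauge field $k^i$ proportional to $(\mu-1)\partial^i\phi\,\dd t$, with $\mu$ arbitrary. The action does not select this configuration. In the $\GB_4$ Lagrangian of Ref.~\cite{rs}, $k^i$ occurs only in the term $\varepsilon_{ijk}R^{ij}k^{k}{}_{l}k^l$, so it drops out of all field equations when $R^{ij}=k^{ij}=0$. Concha, Rodr\'{\i}guez and Rubio \cite{crr} later reached a MOND equation from a MacDowell--Mansouri action for a Newton--Hooke version of the Newtonian algebra of Ref.~\cite{hho}. They also use an ansatz containing an arbitrary $\mu$.

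Other gauge-theoretic approaches leave the same function undetermined. Blanchet and Seraille \cite{bs} obtain the deep-MOND limit without an arbitrary function, from a Yang--Mills field coupled to dipolar dark matter, but their model does not describe the transition to the Newtonian regime. Singh \cite{singh} adds to a Plebanski action a term containing a chosen interpolating function.

Here we derive Eq.~(\ref{mond}), including $\mu$, from a gauge action. Our Lagrangians contain no scalar field, inverse vierbein, Hodge dual or arbitrary function. We prove the following.
\begin{description}
\item[(a)] For $\GB_5$ there is an explicit Lagrangian in which every solution whose two vierbeins have the same time orientation obeys Eq.~(\ref{mond}). Conversely, every smooth solution of Eq.~(\ref{mond}) and of the matter equations extends locally to a solution of all the field equations. No symmetry, time independence or weak-field approximation is assumed.
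\item[(b)] Within our class of Lagrangians, $\GB_4$ gives only the Poisson equation. For $\GB_5$, the functions $\mu$ that satisfy (\ref{limits}) form exactly one family with one parameter.
\item[(c)] A continuous $\mu$, analytic for $x>0$, is obtained from some $\GB_n$ if and only if $\int_0^x s\mu(s)\,\dd s$ is an algebraic function.
\item[(d)] The same holds for $\GL_n$, with the additional force due to a cosmological constant.
\end{description}

Several ingredients are known. An auxiliary scalar multiplying $|\vec\nabla\phi|^2$ was used by Bekenstein \cite{pcg,teves}, and a potential cubic in that multiplier is known to give the deep-MOND law \cite{pcg,bk}. Adding algebraic constraints to a term of the form $\langle F,B\rangle$ goes back to Plebanski \cite{pleb}. Wedge products of several vierbeins were studied in Ref.~\cite{hr}, and a flat reference geometry for MOND in Ref.~\cite{noncov}. In our construction the auxiliary scalar is the ratio of two gauge fields. Its couplings are therefore limited by the degree of a four-form, which makes the classification possible.

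Section II recalls the algebras and the ChSAS form. In Section III we build the $\GB_n$ Lagrangians and reduce their field equations to a modified Poisson equation. Section IV determines which MOND theories result, Section V treats $\GL_n$, and Section VI contains comments and limitations.

\section{Generalized Galilean algebras and the ChSAS form}

\subsection{The algebras $\GB_n$ and $\GL_n$}

The centrally extended Newton--Hooke algebra $\mathfrak{nh}$ has the non-zero commutators
\begin{align}
[J_{ij},J_{kl}]&=\delta_{jk}J_{il}+\delta_{il}J_{jk}-\delta_{jl}J_{ik}-\delta_{ik}J_{jl},\nonumber\\
[J_{ij},K_k]&=\delta_{kj}K_i-\delta_{ki}K_j,\qquad[J_{ij},P_k]=\delta_{kj}P_i-\delta_{ki}P_j,\nonumber\\
[K_i,P_j]&=-\delta_{ij}M,\qquad[K_i,H]=-P_i,\qquad[P_i,H]=\nu^2K_i,
\end{align}
with $i,j,k,l=1,2,3$. The constant $\nu^2$ may have either sign. The subspaces $\mathfrak n_0=\mathrm{span}\{J_{ij},K_i\}$ and $\mathfrak n_1=\mathrm{span}\{H,P_i,M\}$ define a $\mathbb Z_2$ grading. For $n\geq4$, the generalized Galilean algebras \cite{grss} can be written as the S-expansions \cite{sexp}
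\begin{equation}
\mathfrak g=\mathfrak n_0\oplus\lambda\mathfrak n_1\oplus\lambda^2\mathfrak n_0\oplus\lambda^3\mathfrak n_1\oplus\cdots,
\end{equation}
where the sum ends at $\lambda^{n-2}$. The type I algebra $\GB_n$ has $\lambda^{n-1}=0$. The type II algebra $\GL_n$ has $\lambda^{n-1}=1$ for odd $n$ and $\lambda^{n-1}=\lambda$ for even $n$.

We shall use two homomorphisms. Setting $\lambda^2=0$ maps $\GB_n$ onto the Bargmann algebra, and setting $\lambda=1$ maps $\GL_n$ onto $\mathfrak{nh}$.

\subsection{The ChSAS form in four dimensions}

Let $A$ be a connection with curvature $F$, let $B$ be a two-form potential, and let $\langle\,,\rangle$ be an invariant pairing. The ChSAS four-form is $\langle F,B\rangle$, and $\dd\langle F,B\rangle=\langle F,\DD B\rangle$, where $\DD$ is the gauge covariant derivative \cite{sav,munoz}. We take $B$ in the dual space $\mathfrak g^*$, whose natural pairing with $\mathfrak g$ is always invariant. Components of $B$ may be products of one-forms, as in Refs.~\cite{df,munoz,rs}. Wedge products are understood throughout.

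\section{Constrained ChSAS gravity for the $\GB_n$ algebras}

In this section we define a finite-dimensional class of Lagrangians for each $n$ and show that their field equations are equivalent to a modified Poisson system. All fields are smooth, and the analysis is local.

\subsection{Gauge fields}

Absorbing dimensional constants in the fields, we write
\begin{align}
A={}&\tfrac12\omega^{ij}J_{ij}+\omega^iK_i+\lambda\left(\tau H+e^iP_i+mM\right)+\lambda^2\left(\tfrac12k^{ij}J_{ij}+k^iK_i\right)\nonumber\\
&+\lambda^3\left(h^0H+h^iP_i+m'M\right)+\cdots.
\end{align}
The coefficients of $\lambda^{2p+1}(H,P_i)$ form a vierbein $E_p^a$, with $a=0,\dots,3$ and
\begin{equation}
p=0,\dots,N,\qquad N=\lfloor(n-3)/2\rfloor.
\end{equation}
Thus $E_0^a=e^a=(\tau,e^i)$ and $E_1^a=h^a$. We assume that $\vol=\tau e^1e^2e^3$ is a positive volume form. The other vierbeins may be degenerate.

The Bargmann components of the curvature are
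\begin{align}
T^0&=\dd\tau,\qquad T^i=\dd e^i+\omega^{ij}e_j-\omega^i\tau,\qquad f=\dd m-\omega^ie_i,\nonumber\\
R^{ij}&=\dd\omega^{ij}+\omega^{i}{}_{k}\omega^{kj},\qquad R^i=\dd\omega^i+\omega^{ij}\omega_j.\label{curv}
\end{align}
A gauge transformation with parameter $\xi^iK_i+\zeta\lambda M$ gives
\begin{equation}
\delta E_p^i=\xi^iE_p^0,\qquad\delta m=\dd\zeta+\xi_ie^i,\qquad\delta\omega^i=\dd\xi^i+\omega^{ij}\xi_j,\qquad\delta f=\xi_iT^i,\label{boost}
\end{equation}
and leaves $E_p^0$, $\omega^{ij}$ and $k^{ij}$ unchanged. Under local rotations $E_p^i$ and $k^{ij}$ are tensors.

\subsection{The Lagrangian}

We let $B$ have components only along the dual of the Bargmann algebra. The component dual to $M$ is the product $\eta_ae^a$, where $\eta_a$ is a covector of one-forms. The other components are independent two-forms, so that
\begin{equation}
\langle F,B\rangle=B_aT^a+\tfrac12B_{ij}R^{ij}+\tilde B_iR^i+\eta_ae^af.\label{chsas}
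\end{equation}
The Lagrangian is
\begin{equation}
\mathcal L=\langle F,B\rangle+\eta_i\tau k^{ij}e_j+\sum_{p=1}^NC^p_{ab}E_p^ae^b-\frac{1}{4\pi G}\,\mathcal U.\label{L}
\end{equation}
Here $C^p_{ab}=C^p_{ba}$ are two-form multipliers. The potential $\mathcal U$ is \emph{any} four-form that is a polynomial in $E_p^a$ and $k^{ij}$ with constant coefficients and is invariant under rotations and boosts. The remaining components of $A$ do not appear. Examples of potentials are
\begin{align}
\mathcal K_{pq}&=-\tfrac14\varepsilon_{ijk}\,k^{i}{}_{l}k^{lj}\left(E_p^0E_q^k+E_q^0E_p^k\right),\nonumber\\
\mathcal V_{pqrs}&=\tfrac1{4!}\varepsilon_{abcd}E_p^aE_q^bE_r^cE_s^d,\qquad\varepsilon_{0123}=1.\label{KV}
\end{align}
The first is boost invariant because $E_p^0E_q^0+E_q^0E_p^0=0$. The second is a cosmological term, and is invariant because rotations and boosts have unit determinant.

Each term of (\ref{L}) is invariant under local rotations, boosts and $M$ transformations. For the first term this holds with $B$ in the coadjoint representation, which is consistent because $\eta_ae^a$ is invariant. For the second it follows from $\tau\tau=0$, and in the third $C^p_{ab}$ transforms as a tensor. As in MacDowell--Mansouri gravity \cite{mm}, the local symmetry consists of a subalgebra of $\mathfrak g$ together with diffeomorphisms.

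Matter is a smooth distribution of particles with mass element $\dd\mathsf m$ and the usual invariant action,
\begin{equation}
S_M=\int\dd\mathsf m\int\dd s\left[\frac{e^i(u)\,e_i(u)}{2\tau(u)}-m(u)\right],\label{SM}
\end{equation}
where $u$ is the tangent to the worldline and $\tau(u)>0$. The total action is $S=\int\mathcal L+S_M$.

\subsection{The modified Poisson equation}

Variation of $B_a$, $B_{ij}$ and $\tilde B_i$ gives $T^a=R^{ij}=R^i=0$. Locally we can remove $\omega^{ij}$ and $\omega^i$ by a rotation and a boost. Then $\dd e^a=0$, so there are coordinates $(t,\vec r)$ in which
\begin{equation}
\tau=\dd t,\qquad e^i=\dd r^i,\qquad\omega^{ij}=\omega^i=0.\label{flat}
\end{equation}
We work on the product of a time interval and a convex spatial domain. A form is called spatial if it contains no $\dd t$.

Variation of $\eta_0$ and $\eta_i$ gives
\begin{equation}
\tau f=0,\qquad e^if+\tau k^{ij}e_j=0.\label{eta}
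\end{equation}
The first equation says that the spatial part of $m$ is a gradient, which an $M$ transformation removes. Hence
\begin{equation}
m=\phi\,\dd t,\qquad f=g\tau,\qquad g=g_ie^i,\qquad g_i=\partial_i\phi.\label{m}
\end{equation}
On spatial antisymmetric one-forms, the map $k^{ij}\mapsto k^{ij}e_j$ is a bijection between two nine-dimensional spaces. This is the algebraic fact behind the existence and uniqueness of the Levi-Civita connection. Since $(g^ie^j-g^je^i)e_j=ge^i$, the general solution of the second equation in (\ref{eta}) is
\begin{equation}
k^{ij}=g^ie^j-g^je^i+k_0^{ij}\tau,\label{k}
\end{equation}
with $k_0^{ij}$ arbitrary.

Variation of $C^p_{ab}$ gives $E_p^ae^b+E_p^be^a=0$. For $a=b$ this says that $E_p^a=c_ae^a$, with no sum. For $a\neq b$ it then says that $c_a=c_b$. Therefore
\begin{equation}
E_p^a=\sigma_pe^a,\qquad\sigma_0=1,\label{sigma}
\end{equation}
for some functions $\sigma=(\sigma_1,\dots,\sigma_N)$. None of these constraints involves an acceleration scale or an interpolating function.

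We now evaluate a general potential on (\ref{k}) and (\ref{sigma}). A boost raises the number of factors $E_p^0$ in a monomial by one. The part $\mathcal U_0$ of $\mathcal U$ with no such factor is therefore invariant by itself:
\begin{equation}
\sum_pE_p^0\,\frac{\partial\mathcal U_0}{\partial E_p^i}=0.
\end{equation}
This is an identity in the unconstrained fields, so $\mathcal U_0$ does not depend on the $E_p^i$. It is then a four-form made of the three one-forms $k^{ij}$, and it vanishes.

Every monomial of $\mathcal U$ thus contains a factor $E_p^0=\sigma_p\tau$, and $k_0^{ij}$ drops out. A monomial with $j\leq3$ factors of $k$ is homogeneous of degree $j$ in $g_i$ and has degree at most $4-j$ in $\sigma$. By rotational invariance the total is a polynomial in $g_ig^i$, so only $j=0$ and $j=2$ contribute. Using a constant $a_0$ as the unit of acceleration, we obtain
\begin{equation}
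\mathcal U=a_0^2\,U(x,\sigma)\,\vol,\qquad U=\tfrac12\chi(\sigma)x^2-V(\sigma),\qquad\deg\chi\leq2,\quad\deg V\leq4,\label{U}
\end{equation}
where $\chi$ and $V$ are polynomials.

Every such pair of polynomials occurs. Indeed, up to terms containing $\tau$,
\begin{equation}
k^{i}{}_{l}k^{lj}=g^ige^j-g^jge^i-g_lg^l\,e^ie^j,\qquad\varepsilon_{ijk}k^{i}{}_{l}k^{lj}e^k=(4-6)\,g_lg^l\,e^1e^2e^3,
\end{equation}
and hence
\begin{equation}
\mathcal K_{pq}=\sigma_p\sigma_q|\vec\nabla\phi|^2\,\vol,\qquad\mathcal V_{pqrs}=\sigma_p\sigma_q\sigma_r\sigma_s\,\vol.\label{KVon}
\end{equation}

On the configurations (\ref{flat}), (\ref{m}), (\ref{k}) and (\ref{sigma}) all multiplier terms vanish, and
\begin{equation}
S=-\frac{a_0^2}{4\pi G}\int U\,\vol+\int\dd\mathsf m\int\dd t\left(\tfrac12\dot{\vec r}^{\,2}-\phi\right).
\end{equation}
A solution of the full theory is in particular stationary within this family. Varying $\phi$, $\sigma_p$ and the worldlines, we find that every solution satisfies
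\begin{equation}
\vec\nabla\cdot\left[\chi(\sigma)\vec\nabla\phi\right]=4\pi G\rho,\qquad\frac{\partial U}{\partial\sigma_p}=0,\qquad\ddot{\vec r}=-\vec\nabla\phi.\label{red}
\end{equation}

\subsection{The remaining field equations}

The variations not yet used could impose further conditions on $\phi$. We show that they do not. Take any solution of (\ref{red}), and define the gauge fields by (\ref{flat}), (\ref{m}), (\ref{k}) and (\ref{sigma}). We must find multipliers that solve the equations of $E_p^a$, $k^{ij}$, $m$, and $(e^a,\omega^i,\omega^{ij})$.

\emph{Equation of $E_p^a$, $p\geq1$.} It requires $4\pi G\,C^p_{ab}\,\delta E_p^ae^b=\delta\mathcal U$ for all $\delta E_p^a$. This is a linear system for $C^p_{ab}$ with constant coefficients. It is solvable exactly when $\delta\mathcal U$ vanishes on the kernel of $\delta E^a\mapsto\delta E^ae^b+\delta E^be^a$. By (\ref{sigma}) this kernel is spanned by $\delta E^a=e^a$. The condition is therefore $\partial U/\partial\sigma_p=0$, which holds.

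\emph{Equation of $k^{ij}$.} It requires $4\pi G\,\eta_i\tau\,\delta k^{ij}e_j=\delta\mathcal U$ for all $\delta k^{ij}$. Both sides vanish when $\delta k^{ij}$ is proportional to $\tau$. By the bijection used for (\ref{k}), the other nine equations have a unique spatial solution $\eta_i$, which we adopt. For $\delta k^{ij}=z^ie^j-z^je^i$, Eq.~(\ref{U}) gives $\delta\mathcal U=\chi\,z_ig^i\,\vol$. It follows that
\begin{equation}
\eta_ie^i=\frac{\chi(\sigma)}{4\pi G}\,\partial^i\phi\;\Sigma_i,\qquad\Sigma_i=\tfrac12\varepsilon_{ijk}e^je^k.\label{flux}
\end{equation}
A field proportional to $\partial^i\phi$, which is postulated in Refs.~\cite{rs,crr}, thus appears here as the solution of a field equation.

\emph{Equation of $m$.} It reads
\begin{equation}
\dd(\eta_ie^i+\eta_0\tau)=J,\qquad J=\rho\,e^1e^2e^3-j^i\tau\Sigma_i,\label{meq}
\end{equation}
where $j^i$ is the mass current. Mass conservation gives $\dd J=0$. By (\ref{flux}) and (\ref{red}), the closed form $J-\dd(\eta_ie^i)$ has no spatial part. It therefore equals $\theta\tau$, where the spatial two-form $\theta$ is closed on each time slice. The Poincar\'e lemma provides a spatial $\eta_0$ whose spatial exterior derivative is $\theta$, and this solves (\ref{meq}).

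\emph{Equations of $e^a$, $\omega^i$ and $\omega^{ij}$.} These fields form a connection $\mathcal A$ for the Galilei algebra, with curvature $\mathcal F=(T^a,R^i,R^{ij})$. Write $S=\int\langle\mathcal F,\mathcal B\rangle+S'$, where $\mathcal B=(B_a,\tilde B_i,B_{ij})$ does not occur in $S'$. Define a three-form $\mathcal J$ by $\delta_{\mathcal A}S'=\int\langle\delta\mathcal A,\mathcal J\rangle$. The equations to be solved are
\begin{equation}
\DD\mathcal B+\mathcal J=0.\label{DB}
\end{equation}
The connection $\mathcal A$ is flat and the region is contractible, so a solution exists if $\DD\mathcal J=0$.

Let $\epsilon$ be a compactly supported function with values in the Galilei algebra. Since $e^a$ is invertible, we can write $\epsilon=\iota_v\mathcal A+\epsilon_0$, where $v$ is a vector field and $\epsilon_0$ is a rotation plus a boost. For a flat connection the Lie derivative of $\mathcal A$ along $v$ is $\DD(\iota_v\mathcal A)$. Hence $\delta\mathcal A=\DD\epsilon$ is produced by a diffeomorphism, a rotation and a boost.

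Apply these three transformations to all the fields. By (\ref{boost}), the only change in $S'$ is $\int\eta_ae^a\xi_iT^i$, which vanishes because $T^i=0$. The variations of the fields other than $\mathcal A$, including the worldlines, do not contribute, because their equations already hold. Thus $\int\langle\DD\epsilon,\mathcal J\rangle=0$ for every $\epsilon$. This gives $\DD\mathcal J=0$, so (\ref{DB}) can be solved.

We conclude that \emph{fields $\phi$, $\sigma$ and matter worldlines belong to a local solution of all the field equations of $S$ if and only if they satisfy (\ref{red})}.

\section{MOND from the field equations}

The second equation in (\ref{red}) is algebraic and relates $\sigma$ to $x$. We call a \emph{branch} a continuous solution $\sigma:[0,\infty)\to\mathbb R^N$ of this equation that is piecewise $C^1$ for $x>0$. On a branch, the first equation in (\ref{red}) is Eq.~(\ref{mond}) with
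\begin{equation}
\mu(x)=\chi(\sigma(x)).
\end{equation}
Since $\partial U/\partial\sigma_p=0$, the derivative of $U(x,\sigma(x))$ is $x\mu(x)$. Hence
\begin{equation}
W(x)\equiv\int_0^xs\mu(s)\,\dd s=U(x,\sigma(x))-U(0,\sigma(0)).\label{W}
\end{equation}

\subsection{The algebras $\GB_4$ and $\GB_5$}

For $\GB_4$ we have $N=0$. Then $\chi$ is a constant, and only the linear Poisson equation can result.

For $\GB_5$ there is one function $\sigma$, with $h^a=\sigma e^a$, and a branch obeys
\begin{equation}
\tfrac12\chi'(\sigma)x^2=V'(\sigma).\label{branch}
\end{equation}
Suppose that some branch satisfies (\ref{limits}). The redefinitions $h^a\to c_1h^a+c_2e^a$, with $c_1\neq0$, preserve the form of (\ref{L}), so we may shift and rescale $\sigma$. We choose $\sigma(0)=0$, which gives $\chi(0)=0$.

The polynomial $\chi$ is not constant and $\chi(\sigma(x))\to1$ as $x\to\infty$, so $\sigma(x)$ is bounded. Its limit points form a connected subset of the finite set $\chi^{-1}(1)$. Thus $\sigma(x)$ has a non-zero limit, which we scale to $1$. Dividing (\ref{branch}) by $x^2$ and letting $x\to\infty$ gives $\chi'(1)=0$. A polynomial of degree at most two is fixed by $\chi(0)=0$, $\chi(1)=1$ and $\chi'(1)=0$:
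\begin{equation}
\chi=2\sigma-\sigma^2.\label{chi}
\end{equation}
The first limit in (\ref{limits}) now gives $\sigma\sim x/2$ for small $x$. By (\ref{branch}), $V'(\sigma)=(1-\sigma)x^2\sim4\sigma^2$. Since $\deg V\leq4$, we have, up to a constant that does not affect (\ref{red}),
\begin{equation}
V=\tfrac43\sigma^3+\beta\sigma^4.\label{V}
\end{equation}
Equation (\ref{branch}) becomes
\begin{equation}
(1-\sigma)x^2=4\sigma^2(1+\beta\sigma).\label{cubic}
\end{equation}
The branch takes every value in $(0,1)$ at some $x>0$. Hence $1+\beta\sigma>0$ on that interval, that is, $\beta\geq-1$.

Conversely, let $\beta>-1$. The derivative of $(1+\beta\sigma)/(1-\sigma)$ is $(1+\beta)/(1-\sigma)^2>0$. Therefore
\begin{equation}
x=2\sigma\sqrt{\frac{1+\beta\sigma}{1-\sigma}},\qquad\mu_\beta=\sigma(2-\sigma),\qquad0\leq\sigma<1,\label{family}
\end{equation}
defines an increasing function $\mu_\beta(x)$ on $[0,\infty)$, and it satisfies (\ref{limits}). No other branch with $\sigma(0)=0$ tends to $1$, because (\ref{cubic}) excludes $\sigma=0$ and $\sigma=1$ for $x>0$.

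For $\beta=-1$, Eq.~(\ref{cubic}) is $(1-\sigma)(x^2-4\sigma^2)=0$. The only branch from $0$ to $1$ is $\sigma=\min(x/2,1)$, which gives
\begin{equation}
\mu_{-1}(x)=x-\tfrac14x^2\quad(x\leq2),\qquad\mu_{-1}(x)=1\quad(x\geq2).\label{edge}
\end{equation}

We have shown that \emph{the interpolating functions that satisfy (\ref{limits}) and arise from a $\GB_5$ Lagrangian (\ref{L}) are exactly the $\mu_\beta$ with $\beta\geq-1$}. By (\ref{KVon}), they are produced by
\begin{equation}
\mathcal U=\mathcal K_{01}-\tfrac12\mathcal K_{11}-a_0^2\left(\tfrac43\mathcal V_{0111}+\beta\,\mathcal V_{1111}\right).\label{model}
\end{equation}

\subsection{The resulting MOND theory}

Take the potential (\ref{model}) with $\beta\geq0$. Equation (\ref{cubic}) then has no root with $\sigma\geq1$, so (\ref{family}) gives its only non-negative root. The condition $\sigma\geq0$ says that $h^0=\sigma\tau$ has the time orientation of $\tau$ wherever it is non-zero. By Section III, \emph{every solution with this orientation obeys the MOND equation with $\mu=\mu_\beta$, and every solution of the MOND and particle equations with smooth $\phi$ and $\sigma$ arises locally in this way}.

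For $\beta=0$, Eq.~(\ref{cubic}) gives $\sqrt{1-\sigma}=\sqrt{1+x^2/16}-x/4$. Since $\mu=1-(1-\sigma)^2$,
\begin{equation}
\mu_0(x)=1-\left(\sqrt{1+\frac{x^2}{16}}-\frac x4\right)^4.\label{mu0}
\end{equation}
For general $\beta$, expanding (\ref{family}) at its two ends gives
\begin{equation}
\mu_\beta=x-\frac{2+\beta}{4}x^2+O(x^3),\qquad\mu_\beta=1-\frac{16(1+\beta)^2}{x^4}+O(x^{-6}).\label{exp}
\end{equation}
One number therefore controls the first correction in both regimes. The approach to Newtonian gravity is never slower than $x^{-4}$, although no rate was imposed. At the orbit of Saturn, with $a_0=1.2\times10^{-10}\,\mathrm{m\,s^{-2}}$, we have $x\simeq5\times10^5$ and $1-\mu_0\simeq2\times10^{-22}$.

Outside a spherical mass $\mathsf M$, Eq.~(\ref{mond}) integrates to $x\mu=G\mathsf M/(a_0r^2)$. The circular velocity obeys $v_c^2=a_0xr$, so
\begin{equation}
v_c^4=G\mathsf Ma_0\,\frac{2}{2-\sigma}\sqrt{\frac{1+\beta\sigma}{1-\sigma}}.
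\end{equation}
As $r\to\infty$ we have $\sigma\to0$, and this becomes the baryonic Tully--Fisher relation $v_c^4=G\mathsf Ma_0$.

In a larger algebra the orientation condition can itself follow from the field equations. For $\GB_{11}$, where $N=4$, put $\sigma=\sigma_1$ and add $\sigma_2(\sigma-\sigma_3^2)+\sigma_4\sigma_2^2$ to (\ref{V}). The $\sigma_4$ equation gives $\sigma_2=0$, and the $\sigma_2$ equation then gives $\sigma=\sigma_3^2\geq0$. The $\sigma_3$ equation holds identically and (\ref{cubic}) is unchanged. All solutions of this theory obey the MOND equation.

\subsection{Interpolating functions for arbitrary $n$}

We now determine which functions $\mu$ can be obtained when $n$ is unrestricted. We call $W$ \emph{algebraic} if a non-zero polynomial in two variables vanishes on its graph.

First suppose that $\mu$ comes from a branch. We use three facts from Ref.~\cite{bcr}. Projections of semialgebraic sets are semialgebraic. A real polynomial has finitely many critical values. A semialgebraic subset of the plane with empty interior lies in the zero set of a non-zero polynomial. By the first fact, the set
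\begin{equation}
\left\{(x,y):\ y=U(x,\sigma)\ \text{and}\ \partial_\sigma U(x,\sigma)=0\ \text{for some}\ \sigma\in\mathbb R^N\right\}
\end{equation}
is semialgebraic. By the second it meets each line of constant $x$ in finitely many points, so its interior is empty. By the third fact and (\ref{W}), $W$ is algebraic.

Now suppose that $\mu$ is continuous on $[0,\infty)$ and real analytic on $(0,\infty)$, and that $W$ is algebraic. Then $\mu=W'/x$ is also algebraic. The ring $\mathcal R=\mathbb R[x,\mu,W]$ of analytic functions on $(0,\infty)$ is thus an integral domain of dimension one. Its integral closure $\tilde{\mathcal R}$ is a finitely generated algebra, and it is regular because it is normal and one-dimensional \cite{eis}. Choose a presentation
\begin{equation}
\tilde{\mathcal R}=\mathbb R[w_1,\dots,w_d]/(Q_1,\dots,Q_L),\qquad w_1=x,\quad w_2=\mu,\quad w_3=W.
\end{equation}
We may assume that $\deg Q_\alpha\leq2$. Indeed, a product $w_iw_j$ inside a monomial of higher degree can be replaced by a new generator $w'$ with the relation $w'-w_iw_j$, and this step can be repeated. By regularity and the Jacobian criterion \cite{eis}, the differentials $\dd Q_\alpha$ have rank $d-1$ at every common zero of the $Q_\alpha$.

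Each $w_j$ is a meromorphic function of $x>0$ that satisfies a monic equation with coefficients in $\mathcal R$. These coefficients are continuous on $[0,\infty)$. Hence $w_j$ is bounded on bounded intervals, and so it is analytic for $x>0$. As $x\to0$, its limit points form a connected set of roots of a monic polynomial, so it has a limit. We obtain a continuous arc $w(x)$, $x\geq0$, on which all the $Q_\alpha$ vanish.

For $x>0$ the tangent $\dd w/\dd x$ is non-zero, because $w_1=x$. The $\dd Q_\alpha$ annihilate it and have rank $d-1$, so they span its annihilator. The form $\dd w_3-w_1w_2\,\dd w_1$ also annihilates it, because $W'=x\mu$. There are therefore numbers $\ell_\alpha(x)$ such that
\begin{equation}
\dd w_3-w_1w_2\,\dd w_1+\sum_\alpha\ell_\alpha\,\dd Q_\alpha=0\qquad\text{at }w(x).\label{ell}
\end{equation}
We choose the solution of least norm. It is given by the pseudo-inverse of the Jacobian matrix, whose rank is constant along the whole arc. It is thus smooth for $x>0$ and extends continuously to $x=0$, where (\ref{ell}) still holds.

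Finally, take $N=d+L$, let $\sigma=(w,\ell)$, and set
\begin{equation}
\chi=w_2,\qquad V=\tfrac12w_1^2w_2-w_3-\sum_\alpha\ell_\alpha Q_\alpha(w).
\end{equation}
These polynomials obey the degree bounds in (\ref{U}), so they come from a potential for $\GB_{2N+3}$. At fixed $x$,
\begin{equation}
\dd U=\tfrac12(x^2-w_1^2)\,\dd w_2+\dd w_3-w_1w_2\,\dd w_1+\sum_\alpha\left(\ell_\alpha\,\dd Q_\alpha+Q_\alpha\,\dd\ell_\alpha\right).
\end{equation}
This vanishes at $(w(x),\ell(x))$, which is therefore a branch. On it $\chi=\mu$.

Hence \emph{a function $\mu$, continuous for $x\geq0$ and analytic for $x>0$, arises from a branch of a Lagrangian (\ref{L}) for some $n$ if and only if $W$ is algebraic}.

This criterion excludes the exact forms of the most common fitting functions \cite{fm}. For $\mu=x/(1+x)$ and $\mu=x/\sqrt{1+x^2}$ we have, respectively,
\begin{equation}
W=\tfrac12x^2-x+\ln(1+x),\qquad W=\tfrac12\left(x\sqrt{1+x^2}-\operatorname{arsinh}x\right),
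\end{equation}
and neither is algebraic. The function of Ref.~\cite{rar} is defined by $x=y/(1-e^{-\sqrt y})$ with $y=x\mu=W'$. If $W$ were algebraic, $e^{-\sqrt y}=1-y/x$ would be an algebraic function of $y$, which is false.

\section{Constrained ChSAS gravity for the $\GL_n$ algebras}

For $\GL_n$, let $\tau$, $e^i$, $m$, $\omega^i$ and $\omega^{ij}$ denote the components of the $\mathfrak{nh}$ connection obtained from $A$ by setting $\lambda=1$, and put $E_0^a=e^a$. We keep the definitions of $k^{ij}$ and of $E_p^a$ for $p\geq1$. This is an invertible linear change of variables, and the transformations (\ref{boost}) are unchanged. The only change in (\ref{curv}) is
\begin{equation}
R^i=\dd\omega^i+\omega^{ij}\omega_j+\nu^2e^i\tau.
\end{equation}
We use the same Lagrangian (\ref{L}) and matter action (\ref{SM}).

The constraints $T^a=R^{ij}=R^i=0$ are now solved by
\begin{equation}
\tau=\dd t,\qquad e^i=\dd r^i,\qquad\omega^{ij}=0,\qquad\omega^i=-\nu^2r^i\dd t.\label{nhflat}
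\end{equation}
Any flat connection is locally a pull-back of the Maurer--Cartan form. When $e^a$ is invertible, the induced map to the quotient of the group by rotations and boosts is a local diffeomorphism. Hence (\ref{nhflat}) is the general local solution, up to a diffeomorphism, a rotation and a boost.

On this solution $f=\dd(m-\frac12\nu^2r^2\dd t)$. The constraint $\tau f=0$ gives $m=(\phi+\frac12\nu^2r^2)\dd t$ and again $f=g\tau$. Equations (\ref{k})--(\ref{KVon}) are therefore unchanged. The argument of Section III\,D also applies, with the Galilei algebra replaced by $\mathfrak{nh}/\mathbb RM$, since its last step uses only flatness and the invertibility of $e^a$. Writing $\nu^2=-\Lambda c^2/3$, we find that the field equations are equivalent to
\begin{equation}
\vec\nabla\cdot\left[\chi(\sigma)\vec\nabla\phi\right]=4\pi G\rho,\qquad\frac{\partial U}{\partial\sigma_p}=0,\qquad\ddot{\vec r}=-\vec\nabla\phi+\frac{\Lambda c^2}{3}\vec r.
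\end{equation}
The classifications of Section IV thus hold for $\GL_n$ as well. In particular, $\GL_5$ with the potential (\ref{model}) gives MOND with the function $\mu_\beta$ in the presence of a cosmological constant $\Lambda$.

\section{Comments}

We have obtained the MOND equation from the complete field equations of a non-relativistic gauge action, and determined which interpolating functions the actions (\ref{L}) can produce. For $n=5$, the arbitrary function of Refs.~\cite{rs,crr} is replaced by the single number $\beta$.

References \cite{grss,rs} conjectured that dark matter effects are a non-relativistic remnant of dark energy. The potential (\ref{model}) realizes part of that idea, since $a_0$ appears only in the cosmological terms of the second vierbein. At low accelerations $U\simeq\sigma x^2-\frac43\sigma^3$. These two terms are proportional to the Dirichlet energy density of $\phi$ and the volume density in the metric $h^i\otimes h_i=\sigma^2\dd\vec r^{\,2}$. Eliminating $\sigma$ gives $x^3/3$, and makes manifest the conformal invariance of the deep-MOND equation found by Milgrom \cite{conf}.

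The flat connection supplies a standard of zero acceleration, and some such structure is unavoidable. A generally covariant, gauge-invariant equation for $\tau$, $e^i$, $m$ and matter alone is invariant under time-dependent translations, which shift $\vec\nabla\phi$ \cite{newton}. Equation (\ref{mond}) is not.

The results have the following limits. The Lagrangian (\ref{L}) contains non-derivative terms besides the ChSAS form, and the classifications refer to this class. For $n=5$ the deep-MOND limit requires two relations among the couplings, namely that $V'$ have a double zero at a zero of $\chi$. The values of $a_0$, $\beta$ and $\Lambda$ are not predicted. The equivalence of Section III concerns smooth fields, and in general does not cover the points where $\vec\nabla\phi=0$, at which solutions of (\ref{mond}) themselves lose smoothness. We have not constructed a relativistic extension or fitted any data. Finally, the rapid approach to Newtonian gravity in (\ref{exp}) does not remove the Solar System quadrupole induced by the Galactic field. These theories are therefore subject to the test of Ref.~\cite{dhf}, which found a strong tension between Cassini data and rotation curves for Eq.~(\ref{mond}).

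\begin{thebibliography}{99}

\bibitem{rs}G. Rubio and P. Salgado, \textit{Modified newtonian dynamics and non-relativistic ChSAS gravity}, arXiv:1811.01717.

\bibitem{sav}I. Antoniadis and G. Savvidy, \textit{New gauge anomalies and topological invariants in various dimensions}, Eur. Phys. J. C \textbf{72} (2012) 2140.

\bibitem{munoz}F. Izaurieta, I. Mu\~noz and P. Salgado, \textit{A Chern--Simons gravity action in $d=4$}, Phys. Lett. B \textbf{750} (2015) 39.

\bibitem{grss}N. Gonz\'alez, G. Rubio, P. Salgado and S. Salgado, \textit{Generalized Galilean algebras and Newtonian gravity}, Phys. Lett. B \textbf{755} (2016) 433, arXiv:1604.06313.

\bibitem{milgrom}M. Milgrom, \textit{A modification of the Newtonian dynamics as a possible alternative to the hidden mass hypothesis}, Astrophys. J. \textbf{270} (1983) 365.

\bibitem{bm}J. D. Bekenstein and M. Milgrom, \textit{Does the missing mass problem signal the breakdown of Newtonian gravity?}, Astrophys. J. \textbf{286} (1984) 7.

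\bibitem{crr}P. Concha, E. Rodr\'{\i}guez and G. Rubio, \textit{Non-relativistic gravity theories in four spacetime dimensions}, arXiv:2210.04101.

\bibitem{hho}D. Hansen, J. Hartong and N. A. Obers, \textit{Action principle for Newtonian gravity}, Phys. Rev. Lett. \textbf{122} (2019) 061106.

\bibitem{bs}L. Blanchet and E. Seraille, \textit{Effective field theory reproducing the MOND phenomenology based on a non-Abelian Yang-Mills graviphoton}, arXiv:2502.14686.

\bibitem{singh}T. P. Singh, \textit{A relativistic MOND}, arXiv:2601.04290.

\bibitem{pcg}J. D. Bekenstein, \textit{Phase coupling gravitation: symmetries and gauge fields}, Phys. Lett. B \textbf{202} (1988) 497.

\bibitem{teves}J. D. Bekenstein, \textit{Relativistic gravitation theory for the modified Newtonian dynamics paradigm}, Phys. Rev. D \textbf{70} (2004) 083509.

\bibitem{bk}L. Berezhiani and J. Khoury, \textit{Theory of dark matter superfluidity}, Phys. Rev. D \textbf{92} (2015) 103510.

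\bibitem{pleb}J. F. Plebanski, \textit{On the separation of Einsteinian substructures}, J. Math. Phys. \textbf{18} (1977) 2511.

\bibitem{hr}K. Hinterbichler and R. A. Rosen, \textit{Interacting spin-2 fields}, JHEP \textbf{07} (2012) 047.

\bibitem{noncov}M. Milgrom, \textit{Noncovariance at low accelerations as a route to MOND}, Phys. Rev. D \textbf{100} (2019) 084039.

\bibitem{sexp}F. Izaurieta, E. Rodr\'{\i}guez and P. Salgado, \textit{Expanding Lie (super)algebras through abelian semigroups}, J. Math. Phys. \textbf{47} (2006) 123512.

\bibitem{df}R. D'Auria and P. Fr\'e, \textit{Geometric supergravity in $d=11$ and its hidden supergroup}, Nucl. Phys. B \textbf{201} (1982) 101.

\bibitem{mm}S. W. MacDowell and F. Mansouri, \textit{Unified geometric theory of gravity and supergravity}, Phys. Rev. Lett. \textbf{38} (1977) 739.

\bibitem{bcr}J. Bochnak, M. Coste and M.-F. Roy, \textit{Real Algebraic Geometry}, Springer, 1998, Chapters 2 and 9.

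\bibitem{eis}D. Eisenbud, \textit{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995, Chapters 11, 13 and 16.

\bibitem{fm}B. Famaey and S. S. McGaugh, \textit{Modified Newtonian dynamics (MOND): observational phenomenology and relativistic extensions}, Living Rev. Relativ. \textbf{15} (2012) 10, arXiv:1112.3960.

\bibitem{rar}S. S. McGaugh, F. Lelli and J. M. Schombert, \textit{Radial acceleration relation in rotationally supported galaxies}, Phys. Rev. Lett. \textbf{117} (2016) 201101.

\bibitem{conf}M. Milgrom, \textit{Nonlinear conformally invariant generalization of the Poisson equation to $D>2$ dimensions}, Phys. Rev. E \textbf{56} (1997) 1148.

\bibitem{newton}R. Andringa, E. Bergshoeff, S. Panda and M. de Roo, \textit{Newtonian gravity and the Bargmann algebra}, Class. Quantum Grav. \textbf{28} (2011) 105011.

\bibitem{dhf}H. Desmond, A. Hees and B. Famaey, \textit{On the tension between the radial acceleration relation and Solar System quadrupole in modified gravity MOND}, Mon. Not. R. Astron. Soc. \textbf{530} (2024) 1781.

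\end{thebibliography}
\end{document}
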